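\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\newcommand{\uhp}{\mathcal{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\twomat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\stwomat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

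\begin{document}
\title{Eisenstein metrics and the integral test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franc proved that the Eisenstein metric of the inclusion representation of $\SL_2(\ZZ)$ continues to $\Re(s)>\frac32$, and that its residue at $s=2$ is a tame harmonic metric. We give a short, elementary proof by comparing one lattice sum with an integral. It applies to every choice of exponents and every initial Hermitian form. The Fourier expansion, on which the original proof rests, is not needed. We recover it at the end by differentiating the classical Eisenstein series once.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The subject of this note is a harmonic metric that arises as the residue of a matrix-valued Eisenstein series. On a punctured curve, tame harmonic metrics link representations of the fundamental group to Higgs bundles \cite{Simpson}. They solve a nonlinear equation, and few of them are known in closed form. Franc \cite{Franc} proposed to look for them among the residues of \emph{Eisenstein metrics}, which are averages of Hermitian forms over the modular group. His main theorem confirms the proposal for the standard action of that group on $\CC^2$.

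\begin{thm}[Franc]
\label{t:main}
The Eisenstein metric $H(\tau,s)$ of the inclusion $\rho\colon\SL_2(\ZZ)\to\GL_2(\CC)$ extends meromorphically to $\Re(s)>\frac32$. It has exactly one pole there, a simple one at $s=2$, and the residue is a tame harmonic metric for $\rho$.
\end{thm}

Theorem \ref{t:precise} below is the precise version. The proof in \cite[\S4]{Franc} computes every Fourier coefficient of $H(\tau,s)$, by means of Poisson summation, Ramanujan sums, Bessel integrals and the expansion of the scalar Eisenstein series. Each coefficient is itself an infinite series, which is then continued in $s$.

We argue instead as one does for $\zeta(s)-\frac1{s-1}$. Up to a series that converges absolutely for $\Re(s)>1$, and in a suitable basis, $H(\tau,s)$ is a constant multiple of
\[
\frac1{\zeta(2s-2)}\sum_{u\in\Lambda\setminus\{0\}}\frac{u^tu}{\abs u^{2s}},
\]
where $\Lambda\subseteq\RR^2$ is a lattice of covolume one. Replacing the sum by an integral produces the pole and its residue, and the error converges absolutely for $\Re(s)>\frac32$. The only arithmetic facts required are $\zeta(2)=\pi^2/6$ and the nonvanishing of $\zeta(s)$ for $\Re(s)>1$. In particular, we do not assume the analytic continuation of any series.

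Section \ref{s:eisenstein} defines $H(\tau,s)$ and writes out its terms, and Section \ref{s:harmonic} checks that the expected residue is tame and harmonic. Section \ref{s:inclusion} proves Theorem \ref{t:main}. The statement of \cite[Theorem 4.1]{Franc} also lists the Fourier coefficients, so we give a short derivation of these in Section \ref{s:fourier}. The earlier sections do not depend on it.

\begin{rmk}
The ingredients have the following origins. The calculation in Section \ref{s:eisenstein} is also the first step of \cite[\S4]{Franc}, and the harmonic metric of Section \ref{s:harmonic} is known \cite[Example 4.4]{FrancRayan}. Lattice sums like the one above go back to Epstein \cite{Epstein}. Continuing them by comparison with integrals is a classical method, developed in general by Mahler \cite{Mahler}; see \cite{FriedmanPereira} for its history and \cite[Theorem 7.1]{Iochum} for a general residue formula over $\ZZ^n$. We prove the one case that we need, and our contribution is the observation that it suffices for Theorem \ref{t:main}.

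Another route is suggested by Raum \cite[\S2.2]{Raum}, who expresses Eisenstein series for symmetric powers of $\rho$ through scalar ones. It would require the continuation and the poles of the Eisenstein series of weights $0$ and $\pm2$ as input. Our Section \ref{s:fourier} is related to this decomposition and to the differential operators of Maass \cite{Maass}.
\end{rmk}

\subsection{Notation and conventions}
\begin{enumerate}
\item[---] $\Gamma=\SL_2(\ZZ)$, and $\rho(\gamma)=\gamma$ throughout.
\item[---] $\tau=x+iy$ lies in the upper half plane $\uhp$, and $\partial=\frac12(\partial_x-i\partial_y)$, $\bar\partial=\frac12(\partial_x+i\partial_y)$.
\item[---] $T^z=\stwomat1z01$ for $z\in\CC$, $T=T^1$, and $\be(X)=e^{2\pi iX}$.
\item[---] Vectors are rows, so $u^tu$ is a $2\times2$ matrix. The Euclidean length of $u$ is $\abs u$.
\item[---] Numbered references to \cite{Franc} are to the arXiv version.
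\end{enumerate}

\section{Eisenstein metrics}
\label{s:eisenstein}
We follow the definitions of \cite[\S\S2--3]{Franc}. A \emph{metric} for $\rho$ is a smooth map $H$ from $\uhp$ to the positive definite Hermitian $2\times2$ matrices with $\gamma^tH(\gamma\tau)\gamma=H(\tau)$ for all $\gamma\in\Gamma$. A \emph{choice of exponents} is a solution $L$ of $\be(L)=T$. Any solution commutes with $T$, so the solutions are
\[
L_n=\twomat n{(2\pi i)^{-1}}0n\quad(n\in\ZZ),\qquad\text{with}\qquad\be(L_nz)=\be(nz)T^z.
\]

\begin{dfn}
\label{d:eisenstein}
Fix $n\in\ZZ$ and a positive definite Hermitian matrix $h$, with lower right entry $h_{22}>0$. Their \emph{Eisenstein metric} is
\[
H(\tau,s)=\sum_{\gamma\in\langle\pm T\rangle\backslash\Gamma}\gamma^t\,\be\bigl(-(\gamma\tau)L_n\bigr)^t\,h\,\overline{\be\bigl(-(\gamma\tau)L_n\bigr)}\,\gamma\,\Im(\gamma\tau)^s.
\]
\end{dfn}

For $\gamma=\stwomat abcd$ put $j=c\tau+d$ and $Y=\Im(\gamma\tau)=y/\abs j^2$. From $ad-bc=1$ we get
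\begin{equation}
\label{eq:M}
M:=T^{-\gamma\tau}\gamma=\twomat{1/j}{-\tau/j}cd.
\end{equation}
The cosets correspond to the coprime pairs $(c,d)\in\ZZ^2$ up to sign, and therefore
\begin{equation}
\label{eq:H}
H(\tau,s)=\frac12\sum_{\gcd(c,d)=1}e^{4\pi nY}M^th\overline M\;Y^s.
\end{equation}
Convergence will be established in Section \ref{s:inclusion}.

\section{Tame harmonic metrics}
\label{s:harmonic}
\begin{dfn}
Given a metric $K$, put $A=K^{-1}\partial K$ and $B=K^{-1}\bar\partial K$. One calls $K$ \emph{harmonic} if $\partial B=\frac12[B,A]$. One calls it \emph{tame} for the exponents $L$ if $\be(L\tau)^tK(\tau)\overline{\be(L\tau)}=O(y^N)$ for some $N$ as $y\to\infty$, uniformly in $x$.
\end{dfn}

The residue will be a multiple of
\begin{equation}
\label{eq:K}
K(\tau)=\frac1y\twomat1{-x}{-x}{x^2+y^2}=g^tg,\qquad g=\frac1{\sqrt y}\twomat1{-x}0y\in\SL_2(\RR).
\end{equation}

\begin{lem}
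\label{l:K}
Every positive constant multiple of $K$ is a harmonic metric for $\rho$, and is tame for the canonical exponents $L_0$. More precisely, it is tame for $L_n$ if and only if $n\geq0$.
\end{lem}
\begin{proof}
The conditions are unaffected by scaling, so consider $K$ itself. It is positive definite by \eqref{eq:K}. We have $K=y^{-1}\Re(w^t\overline w)$ with $w(\tau)=(1,-\tau)$, and the first row of \eqref{eq:M} says that $w(\gamma\tau)\gamma=w(\tau)/j$. Hence $\gamma^tK(\gamma\tau)\gamma=K(\tau)$.

By the product rule,
\[
\partial B-\tfrac12[B,A]=K^{-1}\partial\bar\partial K-\tfrac12(AB+BA).
\]
Since $\det K=1$, the matrices $A$ and $B$ are traceless, and so is the left side. The right side is scalar: differentiating the entries of $K$ gives $\partial\bar\partial K=K/(2y^2)$, and traceless $2\times2$ matrices satisfy $AB+BA=\Tr(AB)I$. Thus both sides vanish.

The claim about tameness is read off from
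\[
\be(L_n\tau)^tK(\tau)\overline{\be(L_n\tau)}=e^{-4\pi ny}\twomat{1/y}{-i}i{2y}.\qedhere
\]
\end{proof}

\section{The inclusion representation}
\label{s:inclusion}
Recall that $\sum\abs u^{-\alpha}$, taken over the nonzero points of a plane lattice, converges for $\alpha>2$.

\begin{lem}
\label{l:lattice}
Let $\Lambda\subseteq\RR^2$ be a lattice of covolume one. The series
\[
Z(s)=\sum_{u\in\Lambda\setminus\{0\}}\frac{u^tu}{\abs u^{2s}}
\]
converges absolutely for $\Re(s)>2$, and $Z(s)-\frac{\pi}{2(s-2)}I$ extends holomorphically to $\Re(s)>\frac32$.
\end{lem}
\begin{proof}
The terms are $O(\abs u^{2-2\Re(s)})$, which gives the convergence. For $v\in\RR^2$ put $f_s(v)=v^tv\abs v^{-2s}$ if $\abs v\geq1$, and $f_s(v)=0$ otherwise. Then $\sum_{u\in\Lambda}f_s(u)$ differs from $Z(s)$ by finitely many entire terms. For $\Re(s)>2$, polar coordinates give
\[
\int_{\RR^2}f_s(v)\,dv=\int_1^\infty r^{3-2s}\,dr\int_0^{2\pi}\twomat{\cos^2\theta}{\cos\theta\sin\theta}{\cos\theta\sin\theta}{\sin^2\theta}d\theta=\frac{\pi}{2(s-2)}I.
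\]
Tile the plane by the translates of a fundamental parallelogram $P$ of $\Lambda$. As $P$ has area one,
\[
\sum_{u\in\Lambda}f_s(u)-\frac{\pi}{2(s-2)}I=\sum_{u\in\Lambda}\int_P\bigl(f_s(u)-f_s(u+v)\bigr)\,dv.
\]
Each term on the right is entire in $s$. For $\abs v>1$ the first partial derivatives of $f_s(v)$ are $O(\abs v^{1-2\Re(s)})$, locally uniformly in $s$. By the mean value theorem, the term indexed by $u$ is therefore $O(\abs u^{1-2\Re(s)})$ for large $\abs u$. So the right side converges locally uniformly on $\Re(s)>\frac32$.
\end{proof}

\begin{thm}
\label{t:precise}
For all $n$, $h$ and $\tau$, the series $H(\tau,s)$ converges absolutely for $\Re(s)>2$ and extends meromorphically to $\Re(s)>\frac32$. The extension has exactly one pole, a simple one at $s=2$, with
\[
\Res_{s=2}H(\tau,s)=\frac{3h_{22}}{2\pi}K(\tau).
\]
This residue is independent of $n$. It is a harmonic metric for $\rho$, and is tame as described in Lemma \ref{l:K}. For $h=I$ it equals $\frac3{2\pi}K(\tau)$.
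\end{thm}
\begin{proof}
Fix $n$, $h$ and $\tau$, and take $g$ from \eqref{eq:K}. The lattice $\Lambda=\ZZ^2g^{-1}$ has covolume one. The coprime pairs $(c,d)$ correspond to its primitive vectors
\[
u=(c,d)g^{-1}=y^{-1/2}(cy,\,cx+d),\qquad\text{and}\qquad Y=\abs u^{-2}.
\]
By \eqref{eq:M}, the first row of $M$ is $O(\abs u^{-1})$ and the second row is $ug$. Also $e^{4\pi nY}=1+O(\abs u^{-2})$. Hence
\[
e^{4\pi nY}M^th\overline M=h_{22}\,g^tu^tug+R_u,
\]
where the matrices $R_u$ are bounded and do not involve $s$. Insert this in \eqref{eq:H}. Each nonzero vector of $\Lambda$ is uniquely a positive integer times a primitive vector, so the part of $Z(s)$ coming from primitive vectors is $Z(s)/\zeta(2s-2)$. For $\Re(s)>2$ we obtain, with absolute convergence throughout,
\[
H(\tau,s)=\frac{h_{22}}{2\zeta(2s-2)}\,g^tZ(s)g+\frac12\sum_{u\text{ primitive}}\frac{R_u}{\abs u^{2s}}.
\]
The last sum is holomorphic for $\Re(s)>1$, and $1/\zeta(2s-2)$ is holomorphic for $\Re(s)>\frac32$ by the Euler product. Lemma \ref{l:lattice} now gives the continuation, with a single simple pole at $s=2$ of residue
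\[
\frac{h_{22}}{2\zeta(2)}\cdot\frac\pi2\,g^tg=\frac{3h_{22}}{2\pi}K(\tau).
\]
Lemma \ref{l:K} supplies the remaining assertions. This also proves Theorem \ref{t:main}.
\end{proof}

\begin{rmk}
The proof shows how a linear average comes to solve a nonlinear equation. The main term depends on $\tau$ through $g$ and $\Lambda$, and its residue retains nothing of $\Lambda$ but the covolume. What is left is $g^tg$.
\end{rmk}

\section{Fourier coefficients}
\label{s:fourier}
As in \cite{Franc}, we now take $h=I$ and quote the expansion of the scalar Eisenstein series $E(\tau,s)$ from \cite[\S3.4]{Iwaniec}. In terms of $F(\tau,s)=y^{-s}E(\tau,s)=\frac12\sum_{\gcd(c,d)=1}\abs j^{-2s}$, it states that for $\Re(s)>1$,
\begin{equation}
\label{eq:F}
F(\tau,s)=1+\varphi(s)y^{1-2s}+\sum_{m\geq1}a_m(s)y^{\frac12-s}K_{s-\frac12}\cos(2\pi mx),
\end{equation}
where $K_\nu$ abbreviates the Bessel function $K_\nu(2\pi my)$, and, with $\sigma_\nu(m)=\sum_{l\mid m}l^\nu$,
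\[
\varphi(s)=\frac{\sqrt\pi\,\Gamma(s-\frac12)\zeta(2s-1)}{\Gamma(s)\zeta(2s)},\qquad a_m(s)=\frac{4\pi^sm^{s-\frac12}\sigma_{1-2s}(m)}{\Gamma(s)\zeta(2s)}.
\]

\begin{prop}
\label{p:fourier}
For $h=I$, $\Re(s)>\frac32$ and $s\neq2$,
\[
H(\tau,s)=\twomat10{-\tau}1\Biggl(\sum_{m\geq0}\sum_{k\geq0}\frac{(4\pi n)^k}{k!}G_m(\tau,s+k)\Biggr)\twomat1{-\bar\tau}01,
\]
where
\[
G_0(\tau,s)=y^sI+\frac{\varphi(s+1)}{y^{s+1}}\twomat1000+\frac{2s-3}{2s-2}\,\frac{\varphi(s-1)}{y^{s-1}}\twomat1{-iy}{iy}{\frac{2s-2}{2s-3}y^2}
\]
and, for $m\geq1$,
\begin{align*}
G_m(\tau,s)={}&a_m(s+1)y^{-\frac12}\cos(2\pi mx)K_{s+\frac12}\twomat1000\\
&+\frac{\pi m\,a_m(s-1)}{s-1}y^{\frac12}\cos(2\pi mx)\twomat{K_{s-\frac12}}{-iyK_{s-\frac12}}{iyK_{s-\frac12}}{\frac{(s-1)y}{\pi m}K_{s-\frac32}}\\
&+\frac{\pi m\,a_m(s-1)}{s-1}y^{\frac32}\sin(2\pi mx)K_{s-\frac32}\twomat0110.
\end{align*}
\end{prop}
\begin{proof}
Put $\tilde H=(T^\tau)^tH\overline{T^\tau}$, and write $G$ for $\tilde H$ in the case $n=0$. Since $MT^\tau=\stwomat{1/j}0cj$, equation \eqref{eq:H} gives, for $\Re(s)>2$,
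\begin{equation}
\label{eq:tilde}
\tilde H(\tau,s)=\frac12\sum_{\gcd(c,d)=1}e^{4\pi nY}Y^s\twomat{\abs j^{-2}+c^2}{c\bar j}{cj}{\abs j^2}.
\end{equation}
The operators $\frac1{2y}\partial_y$, $\partial$ and $\bar\partial$ send $\abs j^2$ to $c^2$, $c\bar j$ and $cj$ respectively. Thus
\[
G(\tau,s)=y^s\twomat1000F(\tau,s+1)+\frac{y^s}{1-s}\twomat{\frac1{2y}\partial_y}{\partial}{\bar\partial}{1-s}F(\tau,s-1).
\]
Substituting \eqref{eq:F} and using $\partial_y(y^{-\nu}K_\nu)=-2\pi my^{-\nu}K_{\nu+1}$ yields $G=\sum_mG_m$. By the exponential decay of $K_\nu$, the series in \eqref{eq:F} and its termwise derivatives converge locally uniformly for $\Re(s)>\frac12$. This justifies the differentiation, and extends the identity $G=\sum_mG_m$ analytically to $\Re(s)>\frac32$, $s\neq2$.

For general $n$, expand the exponential in \eqref{eq:tilde}:
\[
\tilde H(\tau,s)-G(\tau,s)=\sum_{k\geq1}\frac{(4\pi n)^k}{k!}G(\tau,s+k).
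\]
View the right side as a series over $k$ and $(c,d)$. For $(\tau,s)$ in a compact set we have $Y\asymp(c^2+d^2)^{-1}$ and $\abs{\partial_xY}\leq Y/y$, so the terms and their $x$-derivatives are $O\bigl(C^k(c^2+d^2)^{-\Re(s)}/k!\bigr)$ for some constant $C$. For $\Re(s)>1$ the right side is therefore holomorphic in $s$ and continuously differentiable in $x$. In particular, the identity persists for $\Re(s)>\frac32$, and the right side is the sum of its Fourier series, which may be computed termwise in $k$.
\end{proof}

\begin{rmk}
These are the coefficients of \cite[Theorem 4.1]{Franc}. To match the two forms, use the functional equations of $\Gamma$ and $\zeta$, the symmetry $\sigma_\nu(m)=m^\nu\sigma_{-\nu}(m)$, and the recurrence $yK_{s-\frac32}=yK_{s+\frac12}+\frac{1-2s}{2\pi m}K_{s-\frac12}$. One must also replace $n$ by $-n$, because the computation there uses $e^{-4\pi nY}$ where Definition \ref{d:eisenstein} gives $e^{4\pi nY}$. Since $n$ runs over all integers, both signs describe the same family of series.
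\end{rmk}

\end{document}
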